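# Arthur's R-group conjecture, with its cocycle, for p-adic special unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every special unitary group over a p-adic field, we determine the Knapp–Stein R-groups and their 2-cocycles from enhanced Langlands parameters, as conjectured by Arthur. The main step is a formula for the commutators of the self-twist operators of an irreducible representation of a unitary group. This formula also proves the multiplicity conjecture of Adler–Prasad and Choiy for $SU(V)\subset U(V)$. For odd $p$, restriction is multiplicity free and every cocycle splits. For $p=2$ both statements fail, even for quasi-split groups. For every $p$, the R-group can vary within an L-packet.

## 1. Introduction

Let $F/\mathbb Q_p$ be finite, $E/F$ quadratic, and $V$ a Hermitian space of dimension $n\ge1$. Put $\tilde G=U(V)$ and $G=SU(V)$. If $\sigma$ is a discrete series representation of a Levi subgroup of $G$, then $\mathrm{End}_G(\mathrm{Ind}\,\sigma)$ is the group algebra of the Knapp–Stein group $R_\sigma$, twisted by a 2-cocycle.

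In its full form, Arthur's conjecture says that $R_\sigma$ is the stabilizer, in the dual R-group, of the representation of the component group attached to $\sigma$. It also says that the cocycle is the obstruction to extending that representation. See [A1, §7] and the account in [CL].

### Previous results

- The conjecture is known for unitary groups [Mok, KMSW]. Chao and Li [CL] proved it, with the cocycle, for inner forms of $SL_n$, using the work of Hiraga and Saito [HS].
- For quasi-split $SU_n$, Keys [Ke] treated principal series. Goldberg [Go] described the structure of $R_\sigma$ and treated generic inducing data, for which the cocycle splits.
- For all $SU(V)$, Choiy and Goldberg [CG, Theorem 6.1] proved $R_\sigma\simeq R_{\phi,\sigma}$. Their group $R_{\phi,\sigma}$ is defined using the stabilizer $W(\sigma)$ itself, so this theorem determines neither $W(\sigma)$ nor the cocycle. Their Theorems 6.3, 6.6 and 6.8 assert a formula for $W(\sigma)$ and the invariance of $R_\sigma$ within L-packets and between inner forms. Section 8 gives counterexamples to these three assertions.
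- Adler and Prasad [AP] and Choiy [Ch] predicted the multiplicities in the restriction to a subgroup with the same derived group. In [AP], restriction from $U(V)$ to $SU(V)$ is shown to be multiplicity free if $p\nmid n$, or if $F=\mathbb Q_p$ with $p$ odd.

The results below have no hypothesis on $p$, on $V$, or on genericity.

### Notation

Let $\mathcal X$ be the character group of $E^1\simeq E^\times/F^\times$. It acts by twisting on representations of $\tilde G$, through $\det$, and on representations of $WD_E=W_E\times SL_2(\mathbb C)$. Fix $s\in W_F\setminus W_E$ and write $\rho^*=(\rho^s)^\vee$. Let $S_a$ be the $a$-dimensional irreducible representation of $SL_2(\mathbb C)$.

A parameter for $\tilde G$ is an $n$-dimensional representation $\phi$ of $WD_E$ with a conjugate-duality form $B$ of sign $(-1)^{n-1}$ [GGP, §8]. Call an irreducible representation *good* if it is conjugate self-dual of this sign. Let $C_\phi=\mathrm{Aut}(\phi,B)$. Then $A_\phi=\pi_0(C_\phi)$ is an $\mathbb F_2$-vector space with basis $e_\rho$, indexed by the classes of good summands $\rho$ of $\phi$. The irreducible representations of $\tilde G$ are the $\pi(\phi,\eta)$, where $\eta$ is a character of $A_\phi$ and $\eta(-1)$ is the sign of $V$.

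Put $X(\phi)=\{\chi\in\mathcal X:\phi\chi\simeq\phi\}$. For $\chi\in X(\phi)$ there is an isomorphism $g_\chi:\phi\to\phi\chi$ preserving $B$ [GGP, Theorem 8.1]. All such maps form a group $C_\phi^+$. Setting $\mathcal S_\phi=\pi_0(C_\phi^+)$, we have
$$1\to A_\phi\to\mathcal S_\phi\to X(\phi)\to1.$$

The quotient $C_\phi^+/\{\pm1\}$ is the centralizer in $PGL_n(\mathbb C)$ of the parameter $\bar\phi$ of $G$ obtained from $\phi$. Indeed, a lift $g$ of a centralizing element twists the L-homomorphism by a cocycle $z:W_F\to\mathbb C^\times$. Scaling $g$ by $t$ multiplies $z(s)$ by $t^2$, and $z(s)=1$ means that $g$ preserves $B$.

The group $X(\phi)$ permutes the $e_\rho$. On the stabilizer $X(\phi,\eta)$ of $\eta$, define the alternating bicharacter
$$d_{\phi,\eta}(\lambda,\mu)=\eta([g_\lambda,g_\mu])\in\{\pm1\}.$$

For $\pi=\pi(\phi,\eta)$, the group $X(\pi)=\{\chi:\pi\chi\simeq\pi\}$ equals $X(\phi,\eta)$. Choose isomorphisms $T_\chi:\pi\to\pi\chi$ and define $c_\pi=c_{\phi,\eta}$ by
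$$T_\lambda T_\mu=c_\pi(\lambda,\mu)\,T_\mu T_\lambda .$$

### New results

**Theorem A.** *For every irreducible representation $\pi(\phi,\eta)$ of $U(V)$, we have $c_{\phi,\eta}=d_{\phi,\eta}$.*

Let $\Pi_{\bar\phi}(G)$ be the set of constituents of the restrictions to $G$ of the representations $\pi(\phi,\eta)$ of $\tilde G$.

**Corollary B.** *There is a bijection $\sigma\mapsto\kappa_\sigma$ from $\Pi_{\bar\phi}(G)$ onto the set of irreducible representations of $\mathcal S_\phi$ on which $-1$ acts by the sign of $V$, such that*
$$\dim\mathrm{Hom}_G(\sigma,\pi(\phi,\eta))=\dim\mathrm{Hom}_{A_\phi}(\eta,\kappa_\sigma).$$
*If $p$ or $n$ is odd, restriction from $U(V)$ to $SU(V)$ is multiplicity free. If $p=2$, the largest multiplicity that occurs, as $V$ and $\pi$ vary, is exactly $2^{\lfloor([F:\mathbb Q_2]+1)/2\rfloor}$.*

Now let $\tilde M=\prod_{i=1}^kGL_{n_i}(E)\times U(V_0)$ be a Levi subgroup of $\tilde G$. Put $M=\tilde M\cap G$, and let $W$ be their common relative Weyl group. Every discrete series representation $\sigma$ of $M$ occurs in a discrete series representation
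$$\Sigma=\tau_1\otimes\dots\otimes\tau_k\otimes\pi(\phi_0,\eta_0)$$
of $\tilde M$. Write $\phi_M=(\phi_1,\dots,\phi_k;\phi_0)$ for its parameter, and put $\phi=\phi_0\oplus\bigoplus_i(\phi_i\oplus\phi_i^*)$.

Let $J$ be the set of classes of good $\phi_i$ that do not occur in $\phi_0$. Then $A_\phi=A_{\phi_0}\times\mathbb F_2^J$. The group $X(\phi)$ preserves both factors, because $\phi_0$ consists of the good summands of odd multiplicity. Define
$$\eta^+=\eta_0\times1,\qquad X_1=X(\phi,\eta^+),\qquad d=d_{\phi,\eta^+},$$
$$X_0=\{\chi\in X_1:\phi_i\chi\simeq\phi_i\text{ for all }i\},\qquad Q=X_0^\perp/(X_0\cap X_0^\perp).$$
Here $\perp$ is taken in $X_1$ with respect to $d$. The group $Q$ permutes $J$, and $d$ descends to $Q$. Finally, let $\mathcal S_M\subset\mathcal S_\phi$ be the component group of the intersection of $C_\phi^+$ with the dual Levi subgroup. The quotient $\mathcal S_\phi/\mathcal S_M$ is Arthur's dual R-group of $\bar\phi$.

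**Theorem C.** *Let $\sigma$ be any constituent of $\Sigma|_M$.*

1. *$W(\sigma)=\{w\in W: w\phi_M\simeq\phi_M\chi\text{ for some }\chi\in X_0^\perp\}$.*
2. *$R_\sigma\simeq\mathbb F_2^J\rtimes Q$. Its cocycle is inflated from the class in $H^2(Q,\mathbb C^\times)$ with commutator $d$. It splits if and only if $d$ is trivial on $X_0^\perp$.*
3. *Let $\kappa$ be any irreducible representation of $\mathcal S_M$ containing $\eta_0$. Then $R_\sigma$ is the stabilizer of $\kappa$ in $\mathcal S_\phi/\mathcal S_M$, and the cocycle is the obstruction to extending $\kappa$ to its stabilizer in $\mathcal S_\phi$. In particular,*
$$\mathrm{End}_G(\mathrm{Ind}\,\sigma)\simeq\mathrm{End}_{\mathcal S_\phi}\big(\mathrm{Ind}_{\mathcal S_M}^{\mathcal S_\phi}\kappa\big).$$

*If $p$ or $n$ is odd, then $Q=X_1/X_0$ and the cocycle splits.*

On the constituents of each $\pi|_G$, the bijection of Corollary B is specified only up to conjugation by $\tilde G$. Theorem C does not depend on such a choice. We do not claim endoscopic character identities for $G$.

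The proof of Theorem A has three ingredients. Uniqueness of Gan–Gross–Prasad functionals lets us remove summands from a parameter. A global product formula then reduces the theorem to one family of supercuspidal representations. For that family we use a unitary group attached to a central simple algebra.

## 2. Results used

We use the classification of [Mok, KMSW], as [CG] does. The inputs that those papers left open are addressed in [AGIKMS] and [HD]. We do not use the multiplicity formula for non-pure inner forms, which is not proved in [KMSW].

**(I1) Local classification.** See [GI, §2] and [CZ1, Theorem 2.5.1]. The representation $\pi(\phi,\eta)$ is tempered exactly when $\phi$ is. It is square-integrable exactly when $\phi$ is *discrete*, meaning a sum of distinct good representations. The classification is compatible with twisting by $\mathcal X$ and with Langlands quotients. In the setting of Theorem C,
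$$\mathrm{Ind}\,\Sigma=\bigoplus_{\eta|A_{\phi_0}=\eta_0}\pi(\phi,\eta).$$
The sum of the characters in a tempered packet is stable, and these sums agree up to a sign on the two pure inner forms [KMSW, Theorem 1.6.1]. If $\phi$ is discrete and trivial on $SL_2$, its packet consists of supercuspidal representations [Moe].

A parameter is *generic* if its adjoint L-function is regular at $1$. This includes tempered parameters and the local components of the global parameters below. For generic $\phi$, every $\pi(\phi,\eta)$ equals its standard module, and $\pi(\phi,1)$ has a Whittaker model [GI, §9 and Appendix B].

**(I2) The local Gan–Gross–Prasad theorem** [GGP, §§15–19; BP; GI]. Write $\epsilon(N)=\epsilon(\frac12,N,\psi)$, with $\psi$ trivial on $F$. Then $\epsilon(N\oplus N^*)=1$ [GGP, §5]. Let $\omega$ be a conjugate-symplectic character if $n$ is even, and let $\omega=1$ if $n$ is odd. For generic parameters $\phi,\phi'$, with $\dim\phi=n$ and $\dim\phi'$ even, put
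$$\eta(e_\rho)=\epsilon(\rho\otimes\phi'\omega^{-1}),\qquad\eta'(e_{\rho'})=\epsilon(\phi\otimes\rho'\omega^{-1}).\tag{1}$$
Then $\mathrm{Hom}_H(\pi(\phi,\eta)\otimes\pi(\phi',\eta'),\nu)$ has dimension one. Here $(H,\nu)$ is the Fourier–Jacobi datum if $n$ is even and the Bessel datum if $n$ is odd. The group $H$ is the semidirect product of a unipotent group and the smaller unitary group, embedded diagonally.

This statement uses suitable base points for the two packets. Changing a base point replaces a representation by its conjugate under a similitude, which does not affect $c_\pi$.

**(I3) The multiplicity formula** [Mok; KMSW; CZ2]. We need only totally complex base fields. A conjugate self-dual cuspidal representation of a general linear group has a sign, which its local parameters inherit. Let $\Phi$ be a sum of distinct such representations, of sign $(-1)^{n-1}$ and total degree $n$. Let $A_\Phi$ be the $\mathbb F_2$-space with one basis vector for each summand.

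Take characters $\eta_u$ of the groups $A_{\Phi_u}$, almost all trivial. If their product is trivial on $A_\Phi$, then $\bigotimes_u\pi(\Phi_u,\eta_u)$ occurs with multiplicity one in the discrete spectrum of the unitary group of a global Hermitian space. These representations exhaust the near equivalence class of $\Phi$ for such groups. A discrete automorphic representation of a quasi-split unitary group that is supercuspidal at a split place has a parameter of this form, with one summand.

**(I4) Restriction** [HS, Chapter 2; CL, §3]. The restriction $\pi|_G$ is semisimple of finite length, and
$$\mathrm{End}_G(\pi)=\bigoplus_{\chi\in X(\pi)}\mathbb CT_\chi.$$
Two irreducible representations of $\tilde G$ have a common constituent on $G$ exactly when they are twists of each other. The same holds for $M\subset\tilde M$. Parabolic induction, standard intertwining operators and Plancherel measures are compatible with restriction.

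We also use repeatedly that a central extension of a finite abelian group by $\mathbb C^\times$ is determined, up to isomorphism, by its commutator.

## 3. Local reductions

Until the proof of Theorem A is complete, $X=\langle\lambda,\mu\rangle$ is a finite subgroup of $\mathcal X$. We define $c_\pi$ for general linear groups and their inner forms in the same way as for unitary groups.

If $\pi$ has a Whittaker model, then $c_\pi=1$. Indeed, the $T_\chi$ commute with unipotent elements, so they act on the line of Whittaker functionals.

### The pairing on the parameter side

Let $O$ be an $X$-orbit of good representations, with stabilizer $Y$. For $\rho\in O$, the isometries $\rho\to\rho\chi$, with $\chi\in Y$, commute up to sign. Call $O$ *Heisenberg* if they do not all commute.

Replace $(\lambda,\mu)$ by a $GL_2(\mathbb Z)$-transform so that the kernel of $\mathbb Z^2\to X/Y$ is $a\mathbb Z\oplus b\mathbb Z$. This changes the value at $(\lambda,\mu)$ of an alternating bicharacter at most by inversion. Now $Y=\langle\lambda^a,\mu^b\rangle$.

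The following construction applies to any irreducible representation $r$ with stabilizer $Y$. Choose isomorphisms $t_1:r\to r\lambda^a$ and $t_2:r\to r\mu^b$. Realize all the representations $r_{ij}=r\lambda^{-i}\mu^{-j}$, for $0\le i<a$ and $0\le j<b$, on the space of $r$. With indices read cyclically, define isomorphisms
$$r_{ij}\to r_{i+1,j}\,\lambda,\qquad r_{ij}\to r_{i,j+1}\,\mu.\tag{2}$$
The first is $t_1$ if $i=a-1$, the second is $t_2$ if $j=b-1$, and all the others are the identity.

The two composites agree except at $(a-1,b-1)$, where they are $t_1t_2$ and $t_2t_1$. Hence the resulting operators have the following commutators:

- on $\bigoplus r_{ij}$, the scalar $[t_1,t_2]$ on one summand and $1$ on the others;
- on $\bigotimes r_{ij}$, the scalar $[t_1,t_2]$.

**Lemma 3.1.** *Suppose $X$ fixes $(\phi,\eta)$. Let $m_O$ be the multiplicity in $\phi$ of a member $\rho$ of $O$, and put $\eta(O)=\eta(e_\rho)$. Then*
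$$d_{\phi,\eta}(\lambda,\mu)=\prod_{O\text{ Heisenberg}}\eta(O)^{m_O}.$$

*Proof.* Write $\phi$ as the orthogonal sum of $m_O$ copies of each orbit sum and a remainder with no good summand. Choose the $g_\chi$ to respect this decomposition. The isometric automorphism group of the remainder is connected, so the remainder contributes $1$. Apply (2), with $t_1,t_2$ isometries, to each orbit sum. ∎

### Removing summands

**Lemma 3.2.** *If $N$ is conjugate self-dual and contains the trivial representation $m$ times, then $\epsilon(N\otimes S_2)=(-1)^m$.*

*Proof.* We may assume that $N=N_0\otimes S_a$ is irreducible and conjugate self-dual. We have $\epsilon(N_0)^2=1$ and
$$\epsilon(N_0\otimes S_b)=\epsilon(N_0)^bt^{b-1},\qquad t=\det(-\mathrm{Frob}\mid N_0^{I_E}).$$
Here $t=-1$ if $N_0$ is trivial, and $t=1$ otherwise. For $a=1$ this gives $\epsilon(N\otimes S_2)=t$. For $a\ge2$, the decomposition $S_a\otimes S_2=S_{a+1}\oplus S_{a-1}$ gives $\epsilon(N_0)^{2a}t^{2a-2}=1$. ∎

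Write $\mathrm{sgn}$ for the character of a component group that is $-1$ on every $e_\rho$.

**Lemma 3.3.** *Let $\phi$ be generic, and suppose $X$ fixes $(\phi,\eta)$. Let $\phi^{\rm odd}$ be the sum of the good summands of odd multiplicity. Let $\phi^-$ be the sum of the good summands with $\eta(e_\rho)=-1$. In both sums each class is taken once. Then the following hold on $X$.*

1. *$c_{\phi,\eta}=c_{\phi^{\rm odd},\eta}$, where $\eta$ is restricted to $A_{\phi^{\rm odd}}$. The right side is $1$ if $\phi^{\rm odd}=0$.*
2. *Suppose that $\phi^-\subset\phi^{\rm odd}$, that $\phi^-$ is trivial on $SL_2$, and that $\dim\phi^-\equiv n\pmod 2$. Then $c_{\phi,\eta}=c_{\phi^-,\mathrm{sgn}}$.*

*Proof.* Suppose first that $\phi,\phi'$ in (I2) are any $X$-stable parameters. Then the characters (1) are $X$-invariant. The operators $T_\chi\otimes T'_{\chi^{-1}}$ commute with $H$, so they act on the one-dimensional space in (I2). Their commutators are therefore trivial, which gives
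$$c_{\phi,\eta}\,c_{\phi',\eta'}=1\quad\text{on }X.\tag{3}$$

Now take the given $(\phi,\eta)$. We may assume $\eta\neq1$. Put $\phi'=(\phi^-)^\vee\omega\otimes S_2$. This is an $X$-stable, tempered, conjugate-symplectic parameter of even dimension. By Lemma 3.2, the first character in (1) is the given $\eta$.

We have $\phi=\phi^{\rm odd}\oplus N\oplus N^*$ for some $N$. Replace $\phi$ by $\phi^{\rm odd}$ and keep $\phi'$. This restricts the first character in (1) and leaves $\eta'$ unchanged. So (3) proves part 1. If $\phi^{\rm odd}=0$, then $\eta'=1$, so $c_{\phi',\eta'}=1$ directly.

In part 2, the summands of $\phi'$ are the $\rho^\vee\omega\otimes S_2$ with $\rho\subset\phi^-$. Lemma 3.2 gives $\eta'=\mathrm{sgn}$ both for $\phi$ and for $\phi^-$. Apply (3) to each. ∎

## 4. Globalization

**Lemma 4.1.** *Let $K'/K'_0$ be a quadratic extension of totally complex number fields, and let $S$ be a finite set of nonsplit finite places. Fix a sign. For $u\in S$, let $\tau_u$ be an $r$-dimensional sum of distinct irreducible conjugate self-dual representations of that sign. Then some conjugate self-dual cuspidal representation of $GL_r(\mathbb A_{K'})$ has parameter $\tau_u$ at every $u\in S$.*

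*Proof.* This is a standard use of the Deligne–Kazhdan simple trace formula [DKV]. After a global twist, the sign is $(-1)^{r-1}$. We work on the quasi-split group $U_r$.

For $u\in S$, let $f_u$ be the sum of pseudo-coefficients of the members of the packet of $\tau_u$. Its elliptic orbital integrals are the complex conjugates of the stable character. They are constant on stable classes and not identically zero. At a split place $u_1$, take a compactly supported cusp form with a nonzero regular elliptic orbital integral.

By weak approximation there is a rational $\gamma$ at which all these orbital integrals are nonzero, and which is regular elliptic at a second split place $u_2$. At all places outside $S\cup\{u_1\}$, take $f_u\ge0$ with $f_u(\gamma)>0$. Support $f_{u_2}$ in the regular elliptic set.

Only finitely many rational characteristic polynomials meet the support of $f$. By shrinking $f_{u_2}$, we leave only that of $\gamma$. The geometric side is then a nonzero constant times a sum of nonnegative terms, one of which is positive.

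Hence $\mathrm{tr}\,\Pi(f)\ne0$ for some cuspidal $\Pi$. Since $\Pi_{u_1}$ is supercuspidal, the parameter of $\Pi$ is a cuspidal representation of $GL_r$. So each $\Pi_u$ is a standard module. For $u\in S$, the condition $\mathrm{tr}\,\Pi_u(f_u)\ne0$ puts $\Pi_u$ in the packet of $\tau_u$. ∎

Let $L/E$ be the abelian extension cut out by $X$. Each $\chi\in X$ satisfies $\chi^s=\chi^{-1}$ and $\chi(s^2)=1$. Thus $L/F$ is Galois, and every element of $\mathrm{Gal}(L/F)\setminus\mathrm{Gal}(L/E)$ is an involution acting on $\mathrm{Gal}(L/E)$ by inversion.

Choose a Galois extension of number fields $\dot L/\dot F$ and a place $v$ with $\dot F_v=F$ and $\dot L\otimes_{\dot F}F=L$. The intermediate fields of the two extensions correspond, and we mark the global ones with dots. The transfer from $\mathrm{Gal}(L/F)$ to $\mathrm{Gal}(L/E)$ is trivial. So $X$ becomes a group of Hecke characters of $\dot E$ trivial on $\mathbb A_{\dot F}^\times$, that is, a group of automorphic characters of $U_1$.

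**Lemma 4.2.** *Let $\rho$ be good, with stabilizer $Y\subset X$. Let $Z$ be the radical of the commutator pairing on $Y$, and let $K/E$ be cut out by $Z$. There is an involution $\theta\in\mathrm{Gal}(K/F)\setminus\mathrm{Gal}(K/E)$, with fixed field $K_0$, such that*
$$\rho\simeq\mathrm{Ind}_K^E(\dot h_v\otimes\tau).$$
*Here $\tau$ is irreducible and conjugate self-dual for $K/K_0$, and $\dot h$ is a unitary representation of $W_{\dot K}$, conjugate self-dual for $\dot K/\dot K_0$. If the orbit of $\rho$ is not Heisenberg, then $\dot h=1$. If it is Heisenberg, then $Y/Z\simeq(\mathbb Z/2)^2$, and $\dot h$ is two-dimensional and fixed by $Y$.*

*Proof.* The algebra $\mathrm{End}_{WD_K}(\rho)=\bigoplus_{\chi\in Z}\mathbb Cg_\chi$ is commutative of dimension $[K:E]$. So $\rho|_{WD_K}$ has $[K:E]$ distinct constituents, and $\rho$ is induced from any one of them, say $\rho_1$. Since $\rho^\vee\simeq\rho^s$, we have $\rho_1^\vee\simeq\rho_1^\theta$ for some $\theta$ as in the statement. If $Y=Z$, take $\tau=\rho_1$.

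Otherwise $Y/Z$ is generated by two elements and has a nondegenerate alternating pairing with values $\pm1$. Thus $Y/Z=\{1,\alpha,\beta,\alpha\beta\}$. These quadratic characters of $\mathrm{Gal}(\dot L/\dot K)$ extend to quadratic characters of $\mathrm{Gal}(\dot L/\dot K_0)$.

The extensions of $\alpha,\beta$ define a homomorphism to $(\mathbb Z/2)^2\subset PGL_2(\mathbb C)$. By Tate's theorem [Se, §6], it lifts to a two-dimensional Galois representation $\dot h_0$ over $\dot K_0$. Extend $(\det\dot h_0)^{-1}$ to a unitary Hecke character $\gamma$ of $\dot K$. Then $\dot h=\dot h_0|_{W_{\dot K}}\otimes\gamma$ is conjugate self-dual and is fixed by $\alpha$ and $\beta$.

The $g_\chi$ with $\chi\in Y$ commute with $\mathrm{End}_{WD_K}(\rho)$, so they preserve $\rho_1$. On $\rho_1$ they generate a copy of $M_2(\mathbb C)$, on which $WD_K$ acts through $\mathrm{Ad}\,\dot h_v$. Hence $\rho_1=\dot h_v\otimes\tau$ with $\tau$ irreducible.

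We have $\dot h_v\otimes\tau^*\simeq\dot h_v\otimes\tau$ and $\dot h_v\otimes\dot h_v^\vee=1\oplus\alpha\oplus\beta\oplus\alpha\beta$. Therefore $\tau^*\simeq\tau\alpha'$ for some $\alpha'\in Y/Z$. Since $\alpha'$ comes from $\dot K_0$, it equals $\gamma'\gamma'^{\,\theta}$ for a unitary Hecke character $\gamma'$ of $\dot K$. Replace $(\dot h,\tau)$ by $(\dot h\gamma'^{-1},\tau\gamma'_v)$. Both factors are then conjugate self-dual. ∎

### The global parameter

Let $\phi$ be discrete and $X$-stable, and let $F'/F$ be any finite extension. Apply Lemma 4.2 to one representative $\rho$ of each orbit in $\phi$.

By Krasner's lemma and weak approximation, $\dot F$ has a totally complex finite extension with three places $v,v',w$ above the old $v$, whose completions are $F,F,F'$. Replace $\dot F$ by this extension, the other dotted fields by composita, and each $\dot h$ by its restriction. The Galois groups do not change, because the decomposition group at $v$ is still the whole group.

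For each representative $\rho$, use Lemma 4.1 to choose a cuspidal $\dot\tau$ with parameter $\tau$ above $v$ and $v'$. We may also prescribe discrete parameters of the same sign at the nonsplit places above $w$. Put
$$\dot\rho=\mathrm{AI}_{\dot K/\dot E}(\dot h\boxtimes\dot\tau).$$
When $\dot h$ is two-dimensional, it is induced from a character of a quadratic extension. So $\dot\rho$ is obtained by cyclic base change, twisting and cyclic automorphic induction. It therefore exists and has the expected parameter at every place [AC, He].

The representation $\dot\rho$ is conjugate self-dual and fixed by $Y$. It is cuspidal and has the sign of $\rho$, since $\dot\rho_v=\rho$ is irreducible. Thus
$$\Phi=\boxplus_\rho\ \boxplus_{\chi\in X/Y}\ \dot\rho\chi\tag{4}$$
is an $X$-stable global parameter as in (I3). It satisfies $\Phi_v=\Phi_{v'}=\phi$ and $A_\Phi=A_\phi$.

**Lemma 4.3.** *Let $\Pi$ occur with multiplicity one in the discrete spectrum of an inner form of $U_n$ over $\dot F$. If $X$ fixes every $\Pi_u$, then $\prod_uc_{\Pi_u}(\lambda_u,\mu_u)=1$.*

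*Proof.* Multiplication by $\lambda\circ\det$ and by $\mu\circ\det$ preserves the space of $\Pi$, and these two operators commute. By Schur's lemma, their inverses are scalar multiples of $\bigotimes_uT_{\lambda_u}$ and $\bigotimes_uT_{\mu_u}$. Here almost all local operators are normalized to fix the spherical vector. ∎

## 5. The basic case

**Proposition 5.1.** *Let $h$ be an irreducible two-dimensional conjugate-symplectic representation of $W_E$ whose $X$-orbit is Heisenberg. Let $\phi$ be the sum of this orbit. Then $c_{\phi,\mathrm{sgn}}(\lambda,\mu)=-1$.*

*Proof.* An irreducible two-dimensional representation has at most four self-twists. So $Y\simeq(\mathbb Z/2)^2$ and $K=E$. Put $m=[X:Y]$, so that $n=2m$.

Construct $\Phi$ with $F'=E$. Then $w$ splits in $\dot E$, and $\Phi_w=\bigoplus_{\chi\in X/Y}h'\chi$ for a unitary twist $h'$ of $h$. Let $D$ be the quaternion division algebra over $E$, and let $\delta$ be the representation of $D^\times$ with parameter $h'$. Let $\Pi_w$ be the representation of $GL_m(D)$ induced from $\bigotimes_{\chi\in X/Y}\delta\chi$. It is irreducible and fixed by $X$. Up to sign, it is the Jacquet–Langlands transfer of $\Phi_w$ [DKV].

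*Step 1: $c_{\Pi_w}(\lambda,\mu)=-1$.* Since $\delta$ has four self-twists, its restriction to $SL_1(D)$ is twice an irreducible representation [LL, Lemma 7.1]. So the operators $t_1,t_2$ in (2), for $r=\delta$, anticommute. The two operators that (2) defines on the inducing representation then also anticommute.

The factors $\delta\chi$ are unitary and pairwise inequivalent. So the standard intertwining operators between the parabolic subgroups with Levi factor $(D^\times)^m$ are defined and invertible. Use the same Haar measure on every root group $D$. The composite of a rank-one operator with its opposite is a positive scalar $j(\delta',\delta'')$. This scalar is symmetric in the two factors, and is unchanged when both are twisted by one character.

Divide each rank-one operator by $\sqrt{j(\delta',\delta'')}$. By the product formulas of [Wa, IV.3], the resulting operators satisfy $R_{P''|P'}R_{P'|P}=R_{P''|P}$ for all $P,P',P''$. They identify all the induced representations, compatibly with twisting and with conjugation by permutation matrices.

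Thus a permutation of the factors, together with isomorphisms as in (2), acts on $\Pi_w$, and this action respects composition. The two permutations commute, and the two operators on the tensor product anticommute. This proves Step 1.

*Step 2: a global inner form.* Let $\mathbf G^*$ be the quasi-split $U_{2m}$ over $\dot F$. There is an inner form $\mathbf G$ with the following localizations:

- $\mathbf G_w=GL_m(D)$;
- $\mathbf G_v$ is the unitary group of sign $(-1)^m$;
- $\mathbf G_u=\mathbf G_u^*$ at all other places.

Indeed, the obstruction is a sum of local invariants in $\mathbb Z/2$ [Ko, §2], and $v$ and $w$ each contribute $m$.

Let $f_v$ and $f_v^*$ be the sums of normalized matrix coefficients of the supercuspidal packets of $\phi$ on $\mathbf G_v$ and $\mathbf G_v^*$. Their regular orbital integrals vanish off the elliptic set. On that set they are the complex conjugates of the stable characters. By (I1), $f_v$ transfers to $\pm f_v^*$.

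Moreover, all nontrivial $\kappa$-orbital integrals of $f_v$ and $f_v^*$ vanish. Since $v$ is nonsplit, both functions transfer to zero on every proper elliptic endoscopic group. They are stabilizing functions in the sense of [La]. They also annihilate all properly induced representations.

The stable trace formula [A2], applied to both groups, therefore gives
$$\mathrm{tr}\,R^{\mathbf G}_{\rm disc}(f_vf_wf^{v,w})=\pm\,\mathrm{tr}\,R^{\mathbf G^*}_{\rm disc}(f_v^*f_w^*f^{v,w}),$$
where $f_w^*$ is a transfer of $f_w$.

Put $\Pi^{v,w}=\bigotimes_{u\ne v,w}\pi(\Phi_u,1)$, and isolate it by linear independence of characters. By (I3), exactly one representation remains on the right, with multiplicity one. Its components at $v$ and $w$ are $\pi(\phi,1)$ and $\Phi_w$. The right side is thus $\pm\mathrm{tr}\,\Pi_w(f_w)$. Linear independence at $w$, together with nonnegativity of multiplicities, gives
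$$\sum_{\pi\in\Pi_\phi(\mathbf G_v)}\mathrm{mult}(\pi\otimes\Pi_w\otimes\Pi^{v,w})=1.$$

*Step 3.* Exactly one $\pi$ contributes to this sum. Twisting by $X$ preserves multiplicities, the packet, and $\Pi_w\otimes\Pi^{v,w}$. So $X$ fixes $\pi$. All components outside $v,w$ are generic, so Lemma 4.3 and Step 1 give $c_\pi(\lambda,\mu)=-1$.

The only $X$-invariant characters of $A_\phi$ are $1$ and $\mathrm{sgn}$, and $c_{\phi,1}=1$. Hence $\pi=\pi(\phi,\mathrm{sgn})$. ∎

## 6. Proofs of Theorem A and Corollary B

**Proposition 6.1.** *Let $\phi$ be discrete, and suppose $X$ fixes $(\phi,\eta)$. Let $O$ be an orbit of summands, and let $\eta_O$ be the character that is $-1$ exactly on the $e_\rho$ with $\rho\in O$. Then*
$$c_{\phi,\eta}(\lambda,\mu)\,c_{\phi,\eta\eta_O}(\lambda,\mu)=\begin{cases}-1&\text{if $O$ is Heisenberg,}\\ \phantom-1&\text{otherwise.}\end{cases}$$

*Proof.* Choose $\rho\in O$, with the data of Lemma 4.2. If $O$ is Heisenberg, put $F'=K_0$. Otherwise let $F'$ be the fixed field in $L$ of a lift of $\theta$. Then $E'=EF'$ is a quadratic extension of $F'$. It equals $K$ in the first case and $L$ in the second.

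We construct (4) with this $F'$. First globalize the other orbits arbitrarily. Since $K\subset E'$, the place of $\dot E$ above $w$ splits completely in $\dot K$. Hence, for any choice of $\dot\tau$,
$$\dot\rho_w=\bigoplus_{u\mid w}\dot h_u\otimes\dot\tau_u,$$
where $u$ runs over places of $\dot K$ and each summand is a representation of $WD_{E'}$.

The involution $\theta$ permutes these places. The pairs that it exchanges contribute a sum of the form $N\oplus N^*$. It fixes the place $u_0$ given by the inclusion $K\subset E'$, because $K_0\subset F'$.

At each fixed place, prescribe $\dot\tau_u$ to be a sum of distinct conjugate self-dual characters with the sign of $\tau$. Fix all these characters except one character $\xi$ at $u_0$, and put $\rho_0=\dot h_{u_0}\xi$. This representation is irreducible: it is either a character, or two-dimensional with four self-twists.

Choose $\xi$ so that no $X$-twist of $\rho_0$ occurs among the other prescribed summands, or in the $w$-components of the other orbits. This excludes only finitely many of the infinitely many possible $\xi$.

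Then $\rho_0$ has odd multiplicity in $\dot\rho_w$, and every other member of its $X$-orbit has even multiplicity. In particular $\rho_0$ is good, since conjugate self-dual summands of the other sign have even multiplicity.

Let $\eta_w$ be the character of $A_{\Phi_w}$ that is $-1$ exactly on the orbit of $\rho_0$. It is $X$-invariant. By the multiplicity count, its pullback to $A_\Phi=A_\phi$ is $\eta_O$.

Take the characters $\eta$, $\eta\eta_O$ and $\eta_w$ at $v$, $v'$ and $w$, and the trivial character elsewhere. By weak approximation we can use a global Whittaker datum that gives the chosen one at $v$ and $v'$. The product of the characters is trivial on $A_\Phi$. So (I3) and Lemma 4.3 give
$$c_{\phi,\eta}(\lambda,\mu)\;c_{\phi,\eta\eta_O}(\lambda,\mu)\;c_{\Phi_w,\eta_w}(\lambda_w,\mu_w)=1.$$

If $O$ is not Heisenberg, then $E'=L$. So $\lambda_w=\mu_w=1$, and the last factor is $1$.

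If $O$ is Heisenberg, the localization of $X$ at $w$ is $X/Z$. The stabilizer of $\rho_0$ in it is exactly $Y/Z$. The four corresponding self-twist operators span $M_2(\mathbb C)$, so the orbit of $\rho_0$ is Heisenberg. By (4), each member of this orbit has odd multiplicity in $\Phi_w$. Also $n$ is even, since $X$ has even order and $\chi^n=1$ for all $\chi\in X$. Lemma 3.3(2) and Proposition 5.1, both over $E'/F'$, now show that the last factor is $-1$. ∎

*Proof of Theorem A.* Fix $\lambda,\mu\in X(\phi,\eta)$. Suppose first that $\phi$ is discrete. Start from $c_{\phi,1}=1$ and change the sign on one orbit at a time. Proposition 6.1 gives
$$c_{\phi,\eta}(\lambda,\mu)=\prod_{O\text{ Heisenberg}}\eta(O),$$
which is $d_{\phi,\eta}(\lambda,\mu)$ by Lemma 3.1. The tempered case then follows from Lemmas 3.3(1) and 3.1.

In general, $\pi$ is the Langlands quotient attached to essentially tempered representations of general linear groups and a tempered representation $\pi_0$ of a unitary group. By uniqueness of the Langlands data, $\lambda$ and $\mu$ fix each factor. The self-twist operators of the inducing representation induce those of $\pi$. The general linear factors are generic, so $c_\pi=c_{\pi_0}$ on $X$. They contribute no good summands, so Lemma 3.1 gives the same equality for $d$. ∎

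*Proof of Corollary B.* Put $\pi=\pi(\phi,\eta)$. By (I4), the constituents of $\pi|_G$ correspond to the simple modules of the twisted group algebra of $X(\pi)$ with commutator $c_\pi$. Their multiplicities are the dimensions of these modules.

By Clifford theory, the irreducible representations of $\mathcal S_\phi$ containing $\eta$ correspond to the simple modules of the twisted group algebra with commutator $d_{\phi,\eta}$. The multiplicity of $\eta$ is again the dimension of the module.

By Theorem A the two algebras are isomorphic as $X(\pi)$-graded algebras. Choose an isomorphism for one $\eta$ in each $X(\phi)$-orbit. By (I4), this gives the required bijection. The multiplicity in $\pi|_G$ is
$$[X(\pi):\mathrm{rad}\,d_{\phi,\eta}]^{1/2}.$$

The pairing $d_{\phi,\eta}$ has values $\pm1$, so it factors through $X(\pi)/X(\pi)^2$. If $n$ is odd, this group is trivial, because $\chi^n=1$ on $X(\pi)$. If $p$ is odd, it is cyclic, because $E^1$ is the product of a finite cyclic group and a pro-$p$ group. In both cases $d_{\phi,\eta}=1$.

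If $p=2$, then $E^1$ is the product of $\mathbb Z_2^{[F:\mathbb Q_2]}$ and a cyclic group of even order. So $\mathcal X[2]$ has rank $[F:\mathbb Q_2]+1$, which gives the upper bound.

To attain it, take $2r$ independent quadratic characters $\alpha_i,\beta_i$ in $\mathcal X$. The construction of $\dot h$ in Lemma 4.2, carried out locally, gives conjugate self-dual two-dimensional representations $h_i$ fixed by $\alpha_i$ and $\beta_i$. Put $\phi=\bigotimes_ih_i$. Then $\phi\otimes\phi^\vee$ is a sum of $4^r$ distinct characters, so $\phi$ is irreducible. Twist it to be conjugate-symplectic. Then $d_{\phi,\mathrm{sgn}}$ is nondegenerate on $X(\phi)=(\mathbb Z/2)^{2r}$, and the multiplicity is $2^r$. ∎

## 7. Proof of Theorem C

The argument extends that of [CL], where the induced representation of the larger group is irreducible. Here it is reducible, and we use one distinguished constituent in its place.

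Put $I=\mathrm{Ind}\,\Sigma$ and
$$\mathcal W=\{(w,\chi)\in W\times\mathcal X:w\Sigma\simeq\Sigma\chi\}.$$
The group $W$ acts by signed permutations of the general linear factors. So $\mathcal W$ projects onto $X_1$, with kernel $W(\Sigma)$.

**Operators.** For $(w,\chi)\in\mathcal W$, choose a representative $\dot w\in G$ and an isomorphism $A:\dot w\Sigma\to\Sigma\chi$. Compose the normalized intertwining operator with $\mathrm{Ind}\,A$ to get
$$\mathcal R(w,\chi):I\to\mathrm{Ind}(\dot w\Sigma)\to\mathrm{Ind}(\Sigma\chi)\simeq I\chi.$$
Twisting changes normalized operators only by scalars. So their multiplicativity makes $\mathcal R$ a projective representation of $\mathcal W$ by $G$-automorphisms of $I$.

By (I1), $I$ is multiplicity free and contains $\pi^+=\pi(\phi,\eta^+)$. Since $X_1$ fixes $\pi^+$, each $\mathcal R(w,\chi)$ preserves $\pi^+$ and acts on it by a multiple of $T_\chi$.

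Let $\mathcal T$ be the group of all nonzero multiples of the operators $T_\chi$ on $\pi^+$. By Theorem A, it is a central extension of $X_1$ with commutator $d$. For $t\in\mathcal T$ above $\chi$, let $\mathcal R(w,t)$ be the multiple of $\mathcal R(w,\chi)$ that restricts to $t$. This defines a linear representation of $\mathcal W\times_{X_1}\mathcal T$ on $I$.

**Part 1.** Put $Z_0=X_0\cap X_0^\perp$. Let $\mathcal T_0$, $\mathcal T_0^\perp$ and $\mathcal Z$ be the preimages in $\mathcal T$ of $X_0$, $X_0^\perp$ and $Z_0$.

The operators $\mathcal R(1,t)$, for $t\in\mathcal T_0$, are induced from operators that span $\mathrm{End}_M(\Sigma)$. Those with $t\in\mathcal Z$ span the centre. So the isotypic components of $\Sigma|_M$ are the eigenspaces of $\mathcal Z$. Let $\zeta$ be the character of $\mathcal Z$ belonging to $\sigma$.

Standard intertwining operators are functorial in $\Sigma|_M$. Hence conjugation by $\mathcal R(w,t)$ acts on $\mathrm{End}_M(\Sigma)$ as conjugation by $A$. It multiplies the operator attached to $\chi_0\in X_0$ by $d(\chi,\chi_0)$. Since $A\sigma\simeq w\sigma$, we obtain
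$$w\sigma\simeq\sigma\iff d(\chi,Z_0)=1\iff\chi\in X_0X_0^\perp.$$
The second equivalence holds because $d$ is nondegenerate on $X_0/Z_0$.

By (I4), every $w\in W(\sigma)$ occurs in some pair $(w,\chi)\in\mathcal W$, and $\chi$ can be changed by any element of $X_0$. For $\chi\in X_1$, the conditions $w\Sigma\simeq\Sigma\chi$ and $w\phi_M\simeq\phi_M\chi$ are equivalent. This proves part 1. It also gives a surjection $W(\sigma)\to Q$ with kernel $W(\Sigma)$.

**Part 2.** We have $R_\sigma=W(\sigma)/W^\circ$, where $W^\circ$ is generated by the reflections whose Plancherel measures vanish. By (I4), $W^\circ$ is the same for $\sigma$ and $\Sigma$. By the R-group theorem for unitary groups [Mok, KMSW], recalled in [CG, Theorem 5.2], it is the Weyl group of $C_\phi^\circ$.

The factors of $C_\phi$ are general linear, symplectic or orthogonal, and the even orthogonal factors are indexed by $J$. For $j\in J$, let $s_j(w)$ be the parity of the number of sign changes that $w$ makes on the blocks of type $j$. Then $s=(s_j)$ maps $W(\Sigma)$ onto $\mathbb F_2^J$, with kernel $W^\circ$.

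An element of $W(\sigma)$ permutes these sets of blocks through its image in $Q$. So $s$ and the map to $Q$ combine into a surjective homomorphism $W(\sigma)\to\mathbb F_2^J\rtimes Q$ with kernel $W^\circ$.

If $\chi\in X_0^\perp$, then $A$ commutes with $\mathrm{End}_M(\Sigma)$, so it preserves the subspace $\sigma$. Hence $\mathcal R(w,t)$ preserves $\mathrm{Ind}\,\sigma$, and restricts to a multiple of the Knapp–Stein operator of $w$. On $\mathrm{Ind}\,\sigma$ the group $\mathcal Z$ acts by $\zeta$. For $w\in W^\circ$, the operator $\mathcal R(w,1)$ is a scalar on $I$ and the identity on $\pi^+$, so it is the identity.

Thus the Knapp–Stein operators lift to a linear representation of
$$R_\sigma\times_Q(\mathcal T_0^\perp/\ker\zeta).$$
The second factor is a central extension of $Q$ by $\mathbb C^\times$, with commutator $d$. This identifies the cocycle. Since $R_\sigma\to Q$ has a section, inflation is injective, and the splitting criterion follows.

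**Part 3.** The dual R-group is $\mathcal S_\phi/\mathcal S_M=W_{\bar\phi}/W^\circ$, where $W_{\bar\phi}$ consists of the $w$ with $w\phi_M\simeq\phi_M\chi$ for some $\chi$ [A1, §7].

The subgroup $A_{\phi_0}$ is normal in $\mathcal S_\phi$. The stabilizers of $\eta_0$ in $\mathcal S_\phi$ and $\mathcal S_M$ are the preimages $\mathcal S_1$ of $X_1$ and $\mathcal S_0$ of $X_0$. By Clifford theory, $\kappa$ is induced from an irreducible $\eta_0$-isotypic representation $\kappa_0$ of $\mathcal S_0$. The Clifford correspondence identifies the stabilizer of $\kappa$ in $\mathcal S_\phi/\mathcal S_M$ with that of $\kappa_0$ in $\mathcal S_1/\mathcal S_0$. It also identifies their obstruction classes.

Push $\mathcal S_1$ out along $\eta^+:A_\phi\to\mathbb C^\times$. The result is a central extension of $X_1$ with commutator $d$, so we may identify it with $\mathcal T$. Then $\kappa_0$ comes from an irreducible representation of $\mathcal T_0$, which is determined by its central character $\zeta'$ on $\mathcal Z$.

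As in part 1, an element above $\chi$ fixes $\kappa_0$ exactly when $\chi\in X_0X_0^\perp$. So the stabilizer is $W(\sigma)/W^\circ=R_\sigma$.

The groups $\mathcal T_0$ and $\mathcal T_0^\perp$ commute and intersect in $\mathcal Z$. Hence $t_0t'\mapsto\kappa_0(t_0)$ defines a projective extension of $\kappa_0$ to $\mathcal T_0\mathcal T_0^\perp$. Up to inversion, its obstruction is the class of the extension $\mathcal T_0^\perp/\ker\zeta'$ of $Q$. This class has commutator $d=d^{-1}$, so its pullback to $R_\sigma$ is the cocycle of part 2.

The two endomorphism algebras in part 3 are therefore twisted group algebras of $R_\sigma$ for the same class. Finally, $d=1$ when $p$ or $n$ is odd, by the proof of Corollary B. ∎

## 8. Examples

For a nontrivial quadratic $\alpha\in\mathcal X$, there is a unitary character $\gamma$ of $E^\times$ with $\gamma^*=\gamma\alpha$. To find it, write $\alpha=\alpha_0\circ N_{E/F}$ and extend $\alpha_0$ to $E^\times$.

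**8.1. Invariance of R-groups fails for every $E/F$.** Take $k=1$ and $\phi_1=\gamma$, and let $\phi_0$ be fixed by $\alpha$. Then $X(\phi)=\{1,\alpha\}$, $X_0=1$ and $J=\varnothing$. So $R_\sigma=\mathbb Z/2$ if $\alpha$ fixes $\eta_0$, and $R_\sigma=1$ otherwise. Let $\xi,\xi'$ be conjugate-symplectic characters with $\xi'\notin\{\xi,\xi\alpha\}$.

- For $\phi_0=\xi\oplus\xi\alpha$, the character $(+,+)$ gives $R_\sigma=\mathbb Z/2$ on quasi-split $SU_4$. The character $(+,-)$ gives $R_\sigma=1$ on its inner form.
- For $\phi_0=\xi\oplus\xi\alpha\oplus\xi'\oplus\xi'\alpha$, the characters $(+,+,+,+)$ and $(+,-,+,-)$ give members of one L-packet of a Levi subgroup of quasi-split $SU_6$. Their R-groups are $\mathbb Z/2$ and $1$.

These contradict Theorems 6.8 and 6.6 of [CG]. The character $\lambda'$ in the proof given there need not be trivial on $M$.

**8.2. A nonsplit cocycle on a quasi-split group.** Let $p=2$. Choose $X=\langle\mu\rangle\times\langle\alpha\rangle\simeq\mathbb Z/4\times\mathbb Z/2$ in $\mathcal X$. Let $h$ be two-dimensional, conjugate-symplectic, and fixed by $\mu^2$ and $\alpha$. Put $\phi_0=h\oplus h\mu$ and $\eta_0=(-,-)$.

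Then $X(\phi_0,\eta_0)=X$. By Lemma 3.1, $d_{\phi_0,\eta_0}(\mu,\alpha)=-1$, so the radical is $\langle\mu^2\rangle$. Thus this representation of quasi-split $U_4$ restricts to $SU_4$ with multiplicity two.

Now take $k=4$ and $\phi_i=\gamma\mu^{i-1}$, with $\gamma^*=\gamma\alpha$. Then $X_1=X$, $X_0=1$ and $J=\varnothing$. On quasi-split $SU_{12}$ we get
$$R_\sigma\simeq\mathbb Z/4\times\mathbb Z/2,\qquad\mathrm{End}_G(\mathrm{Ind}\,\sigma)\simeq M_2(\mathbb C)\times M_2(\mathbb C).$$
So $\mathrm{Ind}\,\sigma$ has two inequivalent constituents, each of multiplicity two, although $R_\sigma$ is abelian.

**8.3. The condition $\chi\in X_0^\perp$ is necessary.** Let $p=2$. Let $\phi_0=h$ be two-dimensional and conjugate-symplectic, with self-twists $\langle\alpha,\beta\rangle\simeq(\mathbb Z/2)^2$, and let $\eta_0=\mathrm{sgn}$. Take $\phi_1$ irreducible and unitary, fixed by $\alpha$ but not by $\beta$, and put $\phi_2=\phi_1\beta$.

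Then $X_1=\langle\alpha,\beta\rangle$ and $X_0=X_0^\perp=\langle\alpha\rangle$. The transposition $w$ of the two blocks satisfies $w\Sigma\simeq\Sigma\beta$, but $w\notin W(\sigma)$. So Theorem 6.3 of [CG] fails for $p=2$. For odd $p$, Theorem C shows that it holds.

## References

- [AP] J. Adler, D. Prasad, *Multiplicity upon restriction to the derived subgroup*, arXiv:1806.03635.
- [A1] J. Arthur, *Unipotent automorphic representations: conjectures*, Astérisque 171–172 (1989).
- [A2] J. Arthur, *A stable trace formula III*, Ann. of Math. 158 (2003).
- [AC] J. Arthur, L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Princeton, 1989.
- [AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-parameters of classical groups*, arXiv:2410.13504.
- [BP] R. Beuzart-Plessis, *Endoscopie et conjecture locale raffinée de Gan–Gross–Prasad pour les groupes unitaires*, Compos. Math. 151 (2015).
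- [CL] K. F. Chao, W.-W. Li, *Dual R-groups of the inner forms of SL(N)*, Pacific J. Math. 267 (2014).
- [CZ1] R. Chen, J. Zou, *Local Langlands correspondence for unitary groups via theta lifts*, arXiv:2008.01771.
- [CZ2] R. Chen, J. Zou, *Arthur's multiplicity formula for even orthogonal and unitary groups*, arXiv:2103.07956.
- [Ch] K. Choiy, *On multiplicity in restriction of tempered representations of p-adic groups*, arXiv:1306.6118.
- [CG] K. Choiy, D. Goldberg, *Behavior of R-groups for p-adic inner forms of quasi-split special unitary groups*. Statements and numbering refer to the arXiv version of May 2016.
- [DKV] P. Deligne, D. Kazhdan, M.-F. Vignéras, *Représentations des algèbres centrales simples p-adiques*, in *Représentations des groupes réductifs sur un corps local*, Hermann, 1984.
- [GGP] W. T. Gan, B. Gross, D. Prasad, *Symplectic local root numbers, central critical L-values, and restriction problems in the representation theory of classical groups*, Astérisque 346 (2012).
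- [GI] W. T. Gan, A. Ichino, *The Gross–Prasad conjecture and local theta correspondence*, Invent. Math. 206 (2016).
- [Go] D. Goldberg, *Reducibility for $SU_n$ and generic elliptic representations*, Canad. J. Math. 58 (2006).
- [HD] C. Halleck-Dubé, *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.
- [He] G. Henniart, *Induction automorphe globale pour les corps de nombres*, Bull. Soc. Math. France 140 (2012).
- [HS] K. Hiraga, H. Saito, *On L-packets for inner forms of $SL_n$*, Mem. Amer. Math. Soc. 215 (2012).
- [KMSW] T. Kaletha, A. Mínguez, S. W. Shin, P.-J. White, *Endoscopic classification of representations: inner forms of unitary groups*, arXiv:1409.3731.
- [Ke] C. D. Keys, *L-indistinguishability and R-groups for quasisplit groups: unitary groups in even dimension*, Ann. Sci. École Norm. Sup. 20 (1987).
- [Ko] R. Kottwitz, *Stable trace formula: elliptic singular terms*, Math. Ann. 275 (1986).
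- [La] J.-P. Labesse, *Cohomologie, stabilisation et changement de base*, Astérisque 257 (1999).
- [LL] J.-P. Labesse, R. Langlands, *L-indistinguishability for SL(2)*, Canad. J. Math. 31 (1979).
- [Moe] C. Mœglin, *Classification et changement de base pour les séries discrètes des groupes unitaires p-adiques*, Pacific J. Math. 233 (2007).
- [Mok] C. P. Mok, *Endoscopic classification of representations of quasi-split unitary groups*, Mem. Amer. Math. Soc. 235 (2015).
- [Se] J.-P. Serre, *Modular forms of weight one and Galois representations*, in *Algebraic Number Fields*, Academic Press, 1977.
- [Wa] J.-L. Waldspurger, *La formule de Plancherel pour les groupes p-adiques (d'après Harish-Chandra)*, J. Inst. Math. Jussieu 2 (2003).
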